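\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[The rigidity and gap theorems for Liouville's equation]
{A short proof of the rigidity and gap theorems for Liouville's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v^{-2}|dz|^2$ be the complete hyperbolic metric of a bounded
$C^{3,\alpha}$ plane domain, and write
$v=t-\frac12\kappa t^2+c_3t^3+\cdots$, where $t$ is the distance to the
boundary. Shen and Wang proved that $\int_\sigma c_3\le0$ on every boundary
curve $\sigma$, with equality only for a disc, and that
$|\sigma|\int_\sigma c_3<-2\pi^2/3$ if the domain is multiply connected.
We deduce both theorems from one pointwise inequality, which follows from the
maximum principle and Taylor's formula. No conformal mapping is used. The proof
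also gives a remainder term in each theorem.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\mathbb R^2$ is a bounded $C^{3,\alpha}$ domain,
$0<\alpha<1$, whose boundary consists of $k$ simple closed curves. Let $u$ be
the solution of
\[
\Delta u=e^{2u}\ \text{ in }\Omega,\qquad u=+\infty\ \text{ on }\partial\Omega,
\]
and put $v=e^{-u}$. Thus $v$ is continuous on $\overline\Omega$, positive in
$\Omega$, and
\begin{equation}\label{eq:v}
\Delta\log v=-v^{-2}\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega.
\end{equation}

Let $\sigma$ be any component of $\partial\Omega$, and let $L$ be its length.
Parametrize $\sigma$ by arc length as $\gamma(s)$, $s\in\mathbb R/L\mathbb Z$.
Primes denote $d/ds$. Let $n$ be the unit normal pointing into $\Omega$, and let
$\kappa$ be the curvature, so that $n'=-\kappa\gamma'$. The \emph{first global
coefficient} $c_3$ is defined by the boundary expansion
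\begin{equation}\label{eq:exp}
v\bigl(\gamma(s)+tn(s)\bigr)=t-\tfrac12\kappa(s)t^2+c_3(s)t^3+O(t^{3+\alpha}).
\end{equation}
As in \cite{S}, the existence and uniqueness of $v$ and the expansion
\eqref{eq:exp} are the setting of the problem. By \eqref{eq:exp}, $c_3$ is a
uniform limit of continuous functions, so it is continuous.

We give a new proof of the following results, which are Theorems 1.2 and 1.1 of
Shen's preprint \cite{S}. The journal version is by Shen and Wang \cite{SW}.

\begin{theorem}[Gap]\label{thm:gap}
If $k\ge2$, then for every component $\sigma$ of $\partial\Omega$,
\[
L\int_\sigma c_3\,ds<-\frac{2\pi^2}{3}.
\]
\end{theorem}

\begin{theorem}[Rigidity]\label{thm:rig}
For every $k\geq 1$ and every component $\sigma$ of $\partial\Omega$, we have
$\int_\sigma c_3\,ds\le0$. If equality holds for some $\sigma$, then $\Omega$ is
a disc.
\end{theorem}

\subsection*{Previous work}
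The proof in \cite{S} starts from the fourth-order identity
$v\Delta^2v=2|\nabla^2v|^2-(\Delta v)^2$, which turns
$\int_{\partial\Omega}c_3$ into an area integral. This settles the case $k=1$
quickly, and the difficulty lies in the case $k\ge2$. There one compares $v$
with the solution on a punctured simply connected domain, transplants the area
integral by a Riemann map $f$, and estimates a series of weighted integrals of
$1/|f'|$ and of the Schwarzian derivative of $f$. Outer and inner boundary
curves need separate arguments, and strictness needs a further comparison with
annuli. The constant $2\pi^2/3$ is optimal for each $k\ge2$
\cite[Example 4.4]{S}.

Wu \cite{W} later used the normalized integral to define a conformal invariant.
He computed it for doubly connected domains and proved a corresponding rigidity
theorem, which sharpens the gap when $k=2$. These are the only earlier
treatments that I know of.

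\subsection*{What is new}
We bound $c_3$ \emph{pointwise} by $-\kappa^2/6$ plus a derivative along the
boundary (Lemma~\ref{lem:point}). The gap theorem then reduces to
$L\int_\sigma\kappa^2\ge4\pi^2$, which explains its constant. The argument is
the same for inner and outer curves and for all $k\ge2$, and strictness is
automatic. It uses no Riemann map, model domain or area integral, and it never
differentiates the expansion \eqref{eq:exp}.

The proof also gives two refinements. One is the quantitative rigidity estimate
\eqref{eq:stab}. The other is a sharp remainder term in the gap theorem for
arbitrary connectivity (Corollary~\ref{cor:cap}).

\subsection*{Facts used}
Besides calculus, the proofs of Theorems \ref{thm:gap} and \ref{thm:rig} use
two textbook facts.
\begin{enumerate}
\item[(A)] Every function in $C^{3,\alpha}(\partial\Omega)$ has a harmonic
extension $h\in C^{3,\alpha}(\overline\Omega)$
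\cite[Theorems 6.14 and 6.19]{GT}. If the boundary values lie in $[0,\pi]$ and
are not constant, then $0<h<\pi$ in $\Omega$, and $\partial_nh>0$ at each
boundary point where $h=0$ (the strong maximum principle and Hopf's lemma
\cite[Theorem 3.5 and Lemma 3.4]{GT}).
\item[(B)] The theorem of turning tangents: $\int_\sigma\kappa\,ds=\pm2\pi$,
with the plus sign for the outer boundary curve.
\end{enumerate}

\section{A pointwise bound for $c_3$}

The first lemma is a known form of the Schwarz--Pick lemma; see, for example,
\cite[Section 3]{M}. We include its proof, which is Ahlfors's maximum principle
argument \cite{A}.

\begin{lemma}\label{lem:grad}
If $h\in C^1(\overline\Omega)$ is harmonic in $\Omega$ and $0\le h\le\pi$, then
\[
v\,|\nabla h|\le\sin h .
\]
\end{lemma}

\begin{proof}
We may assume $0<h<\pi$ on $\overline\Omega$: otherwise replace $h$ by
$(1-\varepsilon)h+\varepsilon\pi/2$ and let $\varepsilon\downarrow0$. Then
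$Q=v|\nabla h|/\sin h$ is continuous on $\overline\Omega$ and vanishes on
$\partial\Omega$. Unless $Q\equiv0$, it attains a positive maximum at an
interior point. Near that point $\log|\nabla h|$ is harmonic, since $h_x-ih_y$
is holomorphic and nonzero. Also $\Delta\log\sin h=-|\nabla h|^2/\sin^2h$. By
\eqref{eq:v}, at the maximum point
\[
0\ge\Delta\log Q=-\frac1{v^2}+\frac{|\nabla h|^2}{\sin^2h}=\frac{Q^2-1}{v^2}.
\]
Hence $Q\le1$.
\end{proof}

Along a boundary arc where $h=0$, the two sides of this inequality agree to
second order in the distance to the boundary. We compare the third-order terms.

\begin{lemma}\label{lem:point}
Let $h\in C^3(\overline\Omega)$ be harmonic with $0\le h\le\pi$. Suppose that
$h=0$ and $a:=\partial_nh>0$ on a relatively open set $I\subset\sigma$. Put
$b=a'/a$. Then $b\in C^1(I)$ and
\begin{equation}\label{eq:point}
6c_3+\kappa^2\le 2b'-b^2-a^2\qquad\text{on }I.
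\end{equation}
\end{lemma}

\begin{proof}
For $s\in I$ and small $t\ge0$, put $H(s,t)=h(\gamma(s)+tn(s))$ and
$J=1-\kappa t$. The coordinates $(s,t)$ are of class $C^2$, and in them the
Euclidean metric is $J^2ds^2+dt^2$. Therefore
\begin{equation}\label{eq:coord}
(JH_t)_t=-(H_s/J)_s,\qquad J^2|\nabla h|^2=(JH_t)^2+H_s^2 .
\end{equation}
The function $H_t=\nabla h\cdot n$ is $C^2$ up to $t=0$. In particular
$a=H_t(\cdot,0)$ is $C^2$, so $b$ is $C^1$. Differentiating
$H(s,t)=\int_0^tH_t(s,\tau)\,d\tau$ in $s$ gives, for fixed $s$ and
$t\downarrow0$,
\[
H_s=a't+o(t),\qquad H_{ss}=a''t+o(t).
\]
Since $J_s=-\kappa't$, the first equation in \eqref{eq:coord} becomes
$(JH_t)_t=-a''t+o(t)$. Thus
\begin{equation}\label{eq:flux}
JH_t=a-\tfrac12a''t^2+o(t^2).
\end{equation}

The second equation in \eqref{eq:coord} now gives
\[
J^2|\nabla h|^2=a^2+(a'^2-aa'')t^2+o(t^2)=a^2\bigl(1-b't^2+o(t^2)\bigr).
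\]
Take the square root and multiply by \eqref{eq:exp}:
\begin{equation}\label{eq:left}
\frac Ja\,v|\nabla h|
=t-\frac\kappa2t^2+\Bigl(c_3-\frac{b'}2\Bigr)t^3+o(t^3).
\end{equation}

Next, divide \eqref{eq:flux} by $aJ$ and integrate in $t$:
\[
\frac Ha=t+\frac\kappa2t^2+\frac16\Bigl(2\kappa^2-\frac{a''}a\Bigr)t^3+o(t^3).
\]
Since $\sin H=H-\frac16a^3t^3+o(t^3)$, it follows that
\begin{equation}\label{eq:right}
\frac Ja\,\sin H
=t-\frac\kappa2t^2-\frac16\Bigl(\kappa^2+a^2+\frac{a''}a\Bigr)t^3+o(t^3).
\end{equation}

By Lemma~\ref{lem:grad}, \eqref{eq:left} is at most \eqref{eq:right}. Hence
$6c_3-3b'\le-\kappa^2-a^2-a''/a$. This is \eqref{eq:point}, because
$a''/a=b'+b^2$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $h$ be the harmonic function equal to $0$ on $\sigma$ and to $\pi$ on the
other boundary curves. By (A), Lemma~\ref{lem:point} applies with $I=\sigma$.
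Integrate \eqref{eq:point} around $\sigma$. The term $2b'$ integrates to zero
and $a>0$, so by Cauchy--Schwarz and (B),
\begin{equation}\label{eq:main}
-6\int_\sigma c_3\,ds\ \ge\ \int_\sigma(\kappa^2+a^2+b^2)\,ds
\ >\ \int_\sigma\kappa^2\,ds\ \ge\ \frac{4\pi^2}{L}.
\end{equation}
This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rig}]
By Theorem~\ref{thm:gap} we may assume $k=1$. Put $q=6c_3+\kappa^2$ and fix
$0<\ell<L$. Choose nonconstant $C^{3,\alpha}$ boundary values in $[0,\pi]$ that
vanish on an open arc containing $\gamma([0,\ell])$, and let $h$ be their
harmonic extension. By (A) and Lemma~\ref{lem:point}, $q\le2b'-b^2$ on
$[0,\ell]$. Let $\phi(s)=\sin(\pi s/\ell)$. Integrating by parts and using
$(b\phi+2\phi')^2\ge0$, we get
\[
\int_0^\ell q\phi^2\,ds\le\int_0^\ell(-4b\phi\phi'-b^2\phi^2)\,ds
\le4\int_0^\ell\phi'^2\,ds=\frac{2\pi^2}{\ell}.
\]
Letting $\ell\uparrow L$ gives $\int_\sigma q\sin^2(\pi s/L)\,ds\le2\pi^2/L$.
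The origin of $s$ is arbitrary, and moving it by $L/2$ gives the same bound with
$\cos^2$ in place of $\sin^2$. Adding the two bounds, we find
$\int_\sigma q\,ds\le4\pi^2/L$. By (B), this says that
\begin{equation}\label{eq:stab}
-6\int_\sigma c_3\,ds\ \ge\ \int_\sigma\Bigl(\kappa-\frac{2\pi}L\Bigr)^2ds .
\end{equation}
So $\int_\sigma c_3\,ds\le0$. If equality holds, then $\kappa$ is constant, so
$\sigma$ is a circle and $\Omega$ is a disc.
\end{proof}

The other two theorems stated in the introduction of \cite{S} follow as they do
there. Theorem 1.3 of \cite{S} is the contrapositive of Theorem~\ref{thm:gap}.
For Theorem 1.4, let $k\ge2$ and let $L_1,\dots,L_k$ be the lengths of the
boundary curves. Theorem~\ref{thm:gap} and Cauchy--Schwarz give
\[
\frac{3}{2\pi^2}\,|\partial\Omega|\int_{\partial\Omega}c_3\,ds
<-\sum_{i=1}^kL_i\,\sum_{i=1}^k\frac1{L_i}\le-k^2 .
\]
So if the left side is at least $-m^2$ for an integer $m\ge2$, then $k<m$. For
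$k=1$ this conclusion is trivial.

\section{A sharp remainder term}

This section is not needed for the theorems above. Suppose $k\ge2$, and let $h$
be as in the proof of Theorem~\ref{thm:gap}. The capacity between $\sigma$ and
the rest of the boundary is the conformal invariant
\[
\capa(\sigma)=\frac1{\pi^2}\int_\Omega|\nabla h|^2\,dx\,dy .
\]
Keeping the term $a^2$ in \eqref{eq:main} gives the following result. The doubly
connected case should be credited to Wu \cite{W}.

\begin{corollary}\label{cor:cap}
If $k\ge2$, then for every component $\sigma$ of $\partial\Omega$,
\[
L\int_\sigma c_3\,ds\le-\frac{2\pi^2}3-\frac{\pi^2}6\capa(\sigma)^2 .
\]
Equality holds if and only if $\Omega$ is bounded by two concentric circles.
\end{corollary}

\begin{proof}
Green's formula for $h-\pi$ gives $\int_\Omega|\nabla h|^2=\pi\int_\sigma a\,ds$.
So $L\int_\sigma a^2\,ds\ge\pi^2\capa(\sigma)^2$ by Cauchy--Schwarz, and the
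inequality follows from \eqref{eq:main}.

Suppose equality holds. Then $\kappa$ and $a$ are constant, and after a
translation $\sigma=\{|z|=R\}$. For a suitable constant $A\ne0$, the function
$h_0=A\log(|z|/R)$ has the same value and gradient as $h$ on $\sigma$. The
function $\partial_z(h-h_0)$ is holomorphic in $\Omega\setminus\{0\}$ and
vanishes continuously on $\sigma$, so it vanishes identically by Schwarz
reflection. Hence $h=h_0$ on $\Omega\setminus\{0\}$, and
$0\notin\overline\Omega$ because $h$ is bounded. Every other boundary curve
therefore lies in the circle $\{h_0=\pi\}$, and so equals it.

Conversely, let $\Omega=\{R_1<|z|<R_2\}$. Then $h$ is an affine function of
$\log|z|$ and has no critical point. By the computation in
Lemma~\ref{lem:grad}, $\sin h/|\nabla h|$ solves \eqref{eq:v}, so it equals $v$.
Thus \eqref{eq:point} is an equality. Since $\kappa$ and $a$ are constant and
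$b=0$, equality holds in the corollary.
\end{proof}

For this annulus $\capa(\sigma)=2\pi/\log(R_2/R_1)$, which tends to $0$ as
$R_2/R_1\to\infty$. This recovers the optimality of the constant in
Theorem~\ref{thm:gap}.

\subsection*{Related ideas}
The right side of \eqref{eq:point} is twice the Schwarzian derivative of the
function $s\mapsto\exp\int^sa$. It is well known that Schwarzian derivatives
govern hyperbolic geometry near the ideal boundary. The bound
$\int_\sigma q\le4\pi^2/L$ is closely related to the nonnegativity of the
Schwarzian action; see \cite{VWW} and the references there. Completing the
square in the proof of Theorem~\ref{thm:rig} is Legendre's classical device from
the theory of the second variation.

\end{document}
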